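\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}

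\title{Counting ray class characters of bounded conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the one-dimensional Artin representations of a number field with infinitely many units. We show that $X^{2-o(1)}$ of them have conductor of norm at most $X$ if the field is abelian, has degree at most four, or is solvable of prime degree. For these fields this proves a conjecture of Ambrose and determines the exponent in a problem of Rohrlich. We deduce it from a theorem on primes $p$ with smooth $p-1$ in the Chebotarev classes of a dihedral extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and let $h(\fq)$ be its narrow ray class number modulo an ideal $\fq$. Ambrose has conjectured (see \cite{Ambrose} and \cite[\S 1]{Zelinsky}) that
\begin{equation}\label{conj}
S_K(X):=\sum_{\Nm\fq\le X}h(\fq)=X^{2-o(1)}.
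\end{equation}
The problem of estimating this sum was raised by Rohrlich \cite{Rohrlich} in his work on counting Artin representations by conductor. One always has $S_K(X)\ll X^2$, and this is the true order when $K$ is $\QQ$ or imaginary quadratic. In every other field the units form an infinite group, and $h(\fq)$ is large only when this group has small image modulo $\fq$. For such fields Ambrose obtained lower bounds with exponents smaller than $2$, and Zelinsky \cite{Zelinsky} showed that $S_K(X)=o(X^2)$. To our knowledge, the exponent was not known for any field with infinitely many units.

This paper makes three contributions. First, we prove (\ref{conj}) for several classes of fields, among them all abelian fields and all fields of degree at most four. Secondly, we find many primes $p$ with smooth $p-1$ in any Chebotarev class of an abelian or dihedral extension. Thirdly, we give a short proof of the bilinear estimate on which both results depend.

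\subsection{Ray class characters}

Write $N_K(X)$ for the number of continuous characters $\Gal(\overline K/K)\to\mathbb{C}^\times$ whose conductor has norm at most $X$.

\begin{thm}\label{main}
Let $K$ be a number field which satisfies one of the following conditions.
\begin{enumerate}
\item $K$ lies in an abelian extension of $\QQ$ or of a quadratic field.
\item $[K:\QQ]\le 4$.
\item $K$ has prime degree and solvable normal closure.
\item $K$ is a pure field of odd degree.
\end{enumerate}
Then $S_K(X)=X^{2-o(1)}$ and $N_K(X)=X^{2-o(1)}$ as $X\to\infty$.
\end{thm}

Extensions of $K$ with a fixed abelian Galois group obey an asymptotic formula of the shape $cX^a(\log X)^b$. This is due to Wright \cite{Wright} for the discriminant and to Wood \cite{Wood} for the conductor. No such formula survives when characters of all orders are counted together.

\begin{cor}\label{noasymp}
Let $K$ be as in Theorem \ref{main}, with infinitely many units. Then neither $S_K(X)$ nor $N_K(X)$ is asymptotic to $cX^a(\log X)^b$ for any real $a,b$ and $c>0$.
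\end{cor}

We do not prove (\ref{conj}) for every number field. Example \ref{exquintic} shows where the method stops.

\subsection{Smooth shifted primes}

An integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. Following Ambrose, who adapted a construction of Erd\H{o}s \cite{Erdos}, we build our moduli from prime ideals $\mathfrak p$ of degree one with $\Nm\mathfrak p-1$ smooth.

For rational primes $p\asymp x$, Baker and Harman \cite{BH} found many with $p-1$ being $x^{0.2961}$-smooth, and Lichtman \cite{Lichtman} lowered the exponent to $0.2844$. Two recent preprints of OpenAI \cite{OAI1,OAI2} reach every positive exponent, and the second proves the Poisson--Dirichlet law for $p-1$. These theorems give no information on how the primes split in $K$. Our next result does.

\begin{thm}\label{smooth}
Let $E/\QQ$ be a finite Galois extension whose group has an abelian subgroup of index at most two, and let $\cC$ be a conjugacy class of that group. For every $\delta>0$ there is $C>0$ such that, for all large $x$,
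\[
\#\{x\le p\le 2x:\ \Frob_p\in\cC,\ p-1\text{ is }x^\delta\text{-smooth}\}\ge \frac{x}{(\log x)^C}.
\]
\end{thm}

The theorem applies, for instance, to the primes in any reduced residue class, and to the primes of the form $a^2+nb^2$ for a fixed $n\ge1$.

\subsection{The method}

We need a bilinear estimate in which the coefficients may be twisted by Artin characters. The estimate in \cite[Thm.~3.1]{OAI2} is stated for one particular coefficient, and a version with M\"obius coefficients appears in \cite{TwoPoint}. An estimate for a different weight is given in \cite{OAI1}. We prove what we need in Theorem \ref{bilinear}, and no result of these preprints is assumed.

Several ideas in that proof come from \cite[\S 3]{OAI2}: the passage to a determinant equation, the lift to primitive vectors by a common multiplier, and the use of the circle method on a lattice box. They have precedents in the divisibility graphs of Tao \cite{Tao}, Helfgott and Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pilatte}. On the major arcs we follow Matom\"aki and Radziwi\l\l{} \cite{MR}. We depart from \cite{OAI2} by building the multiplier from very small primes and attaching only one larger prime to each vector. The matrix to be bounded then behaves like a random submatrix of a fixed one. Matrix concentration, used as by Rudelson and Vershynin \cite{RV}, replaces the enumeration of closed walks.

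A bilinear estimate alone cannot distinguish the primes of one Chebotarev class from those of another. For the non-abelian characters, the additional input is a bound of Harcos \cite{Harcos} for shifted convolution sums.

\subsection{Examples}

\begin{exa}
Let $K=\QQ(\sqrt2)$. Up to a bounded factor, $h(\fq)$ is the index of $\langle 1+\sqrt2\rangle$ in $(\mathcal O_K/\fq)^\times$. By Theorem \ref{main}, the mean of this index over $\Nm\fq\le X$ is $X^{1-o(1)}$.
\end{exa}

\begin{exa}\label{exquintic}
Let $K$ be generated by a root of $t^4-t-1$, which has Galois group $S_4$. Both cosets of $A_4$ contain permutations without fixed points, so no congruence condition on $p$ guarantees a factor of degree one in $K$. Such a factor does exist when the resolvent $t^3+4t-1$ is irreducible modulo $p$, and Theorem \ref{smooth} applies to this condition. A quintic field with group $S_5$ has no resolvent of this kind, and for such fields (\ref{conj}) remains open.
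\end{exa}

\subsection{Structure}

The bilinear estimate occupies \S\ref{secbil}. In \S\ref{secprimes} we apply it to residue classes and to dihedral characters, and obtain Theorem \ref{smooth}. Theorem \ref{main} and Corollary \ref{noasymp} are deduced in \S\ref{secchars}.

\subsection{Notation}

In \S\ref{secbil} and \S\ref{secprimes} the parameter $x$ is large and $\kappa\ge1$ is fixed. Implied constants may depend on $\kappa$, but the exponent in $L^{O(1)}$ never does.
\begin{itemize}
\item $L=\log x$, $W=\exp(L^{0.99})$, $B=\exp(L^{0.1})$ and $z=\lfloor L^{0.01}\rfloor$.
\item $A=L^\kappa$, $Q=A^4$ and $Y=AB$.
\item $\cP$ is the set of primes in $(B,2B]$.
\item $\cA$ is a set of $z$-smooth integers in $(A,2A]$.
\item An integer is \emph{rough} if it has no prime factor $\le W$, and $R$ is the indicator function of the rough integers.
\item $\tau$ is the divisor function. Note that $\tau(n)\le B^{o(1)}$ for rough $n\le 8x$.
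\item $\ell$ denotes a prime and $e(t)=e^{2\pi it}$. The norm of a matrix is its operator norm.
\end{itemize}

\section{The bilinear estimate}\label{secbil}

\subsection{The determinant equation}

\begin{defi}
A sequence $\alpha$ supported on $(M,2M]$, and depending on $x$, is \emph{oscillating} if for every $C>0$ we have
\[
\sum_m\alpha_m\chi(m)m^{it}\ll_C ML^{-C}
\]
for all Dirichlet characters $\chi$ of modulus at most $L^C$ and all $|t|\le x^2$.
\end{defi}

\begin{thm}\label{bilinear}
Let $M,N\ge W$ with $x/4\le MN\le 2x$. Let $\alpha$ and $\beta$ be supported on the rough integers of $(M,2M]$ and $(N,2N]$ respectively, with $|\alpha|,|\beta|\le\tau$. Suppose that one of them is oscillating, and let $\gamma=\alpha*\beta$. Then
\begin{equation}\label{variance}
\sum_{h\ge1}\Big|\sum_{a\in\cA}\sum_{p\in\cP}\gamma(aph+1)\Big|^2\ll xYA^{-1/4}L^{O(1)},
\end{equation}
where the exponent of $L$ is absolute.
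\end{thm}

We may assume that $M\le N$. We have $|\gamma|\le\tau^3$, and Shiu's theorem \cite{Shiu} bounds the sum of $\tau(n)^6$ over $n\le 8x$ with $n\equiv1 \bmod ap$ by $xY^{-1}L^{O(1)}$. Hence
\[
\sum_h|\gamma(aph+1)\gamma(bqh+1)|\ll xY^{-1}L^{O(1)}\qquad(a,b\in\cA,\ p,q\in\cP).
\]
After expanding the square in (\ref{variance}) we may therefore discard the terms with $p=q$. We may also discard the $O(A^{7/4})$ pairs $(a,b)$ outside
\[
\cR=\{(a,b)\in\cA^2:\gcd(a,b)\le A^{1/4}\}.
\]
A sum over $p\ne q$ is four times the average, over all partitions $\cP=\cP_1\sqcup\cP_2$, of the sum over $p\in\cP_1$ and $q\in\cP_2$. So we fix an arbitrary such partition.

Write $bqh+1=mn$ and $aph+1=rs$, and put
\[
\Delta=ap(mn-1)-bq(rs-1).
\]
An integer $h$ satisfying both equations exists if and only if $\Delta=0$ and $mn\equiv1\bmod b$. In that case $|\log(apmn/bqrs)|\le12/x$. Let $\varphi(t)$ be the length of $[t,t+1]\cap[-20,20]$, and for $\mathfrak B\subseteq\RR/\ZZ$ define
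\[
\Sigma(\mathfrak B)=\sum_{(a,b)\in\cR}\ \sum_{\substack{p\in\cP_1\\ q\in\cP_2}}\ \sum_{\substack{m,n,r,s\\ mn\equiv1\,(b)}}\alpha_m\beta_n\overline{\alpha_r\beta_s}\,\varphi\Big(x\log\frac{apmn}{bqrs}\Big)\int_{\mathfrak B}e(\theta\Delta)\,d\theta .
\]
The sum to be bounded is $\Sigma(\RR/\ZZ)$. Let $\fM$ be the set of $\theta$ within $Q/Y$ of a rational number of denominator at most $Q$, and let $\fm$ be its complement. The measure of $\fM$ is $O(Q^3/Y)=B^{-1+o(1)}$.

In every non-zero term, the integer $apmn-bqrs$ is $O(Y)$, and it is non-zero because $q\nmid apmn$. Its only rough divisor is thus $1$, so that
\begin{equation}\label{coprime}
\gcd(m,s)=\gcd(r,n)=1.
\end{equation}

\subsection{The major arcs}

\begin{lem}\label{major}
For every $C>0$ we have $\Sigma(\fM)\ll_C xYL^{-C}$.
\end{lem}

\begin{proof}
This proof does not use $M\le N$, so we may suppose that $\alpha$ is the oscillating sequence. Fix $(a,b)$ and $\theta=j/d+\eta$, where $d\le Q$ and $|\eta|\le Q/Y$. Put
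\begin{align*}
c_1(l)&=e(jl/d)\sum_{l=apmn,\ mn\equiv1\,(b)}e(-\theta ap)\alpha_m\beta_n,\\
c_2(l)&=e(jl/d)\sum_{l=bqrs}e(-\theta bq)\alpha_r\beta_s,
\end{align*}
and $\Phi(y,l')=\varphi(x\log(y/l'))\,e(\eta(y-l'))$. As $A$ and $Q$ are powers of $L$, it suffices to prove for every $C$ that
\[
I:=\sum_{l,l'}c_1(l)\overline{c_2(l')}\,\Phi(l,l')\ll xY^2L^{-C}.
\]

Each $c_i$ is supported on $l\asymp xY$ and satisfies $\sum|c_i(l)|^2\ll xYL^{O(1)}$. The function $\Phi(y,l')$ vanishes unless $|y-l'|\ll Y$, and it is Lipschitz in $\log y$ with constant $O(Qx)$. Let $J=xL^{C_1}$, and replace $\Phi(l,l')$ by $J\int\Phi(y,l')\,dy/y$, the integral being over $le^{-1/J}\le y\le l$. This changes $I$ by $O(xY^2QL^{O(1)-C_1})$, which is acceptable for large $C_1$. By Cauchy--Schwarz in $y$ and Plancherel's formula, the new sum is
\[
\ll YL^{O(1)}\Big(\int_\RR\Big|\sum_lc_1(l)l^{it}\Big|^2\min(1,J^2/t^2)\,dt\Big)^{1/2}.
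\]
For each $p$, expand $\one_{mn\equiv1\,(b)}\,e(japmn/d)$ in the characters $\chi(mn)$ modulo $bd$. There are at most $2AQ$ of these, and the coefficients have modulus at most $1$. We are left to show, for every $C$, that
\begin{equation}\label{dirpoly}
\int_\RR|P(t)\widehat\alpha(t)\widehat\beta(t)|^2\min(1,J^2/t^2)\,dt\ll (xB)^2L^{-C}.
\end{equation}
Here $P(t)=\sum_{p\in\cP}\epsilon_pp^{it}$ with $|\epsilon_p|\le1$, while $\widehat\alpha(t)=\sum\alpha_m\chi(m)m^{it}$, and $\widehat\beta$ is defined in the same way.

By the mean value theorem for Dirichlet polynomials, the integral without the factor $P$ is $O(JxL^{O(1)})$, and the range $|t|>x^2$ contributes $O(J^2x^{-1}L^{O(1)})$ to it. So we need only consider the $t$ with $|t|\le x^2$ and $|P(t)|>BL^{-C_2}$, where $C_2$ is a large constant.

By \cite[Lem.~8]{MR}, a $1$-separated subset of $[-T,T]$ on which $|P(t)|\ge 2B/V$ has size
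\[
\ll T^{2\log V/\log B}\,V^2\exp\Big(\frac{2\log T\log\log T}{\log B}\Big).
\]
The remaining $t$ are therefore covered by at most $\exp(L^{0.91})$ intervals $[i,i+1]$ with $i\in\ZZ$. In each of them choose a point at which $|\widehat\beta|$ is largest. The Kusmin--Landau inequality and Vinogradov's estimate \cite[Ch.~8]{IK} give
\[
\sum_{N<n\le2N}n^{it}\ll\frac{N}{1+|t|}+N\exp(-cL^{0.97})\qquad(|t|\le3x^2)
\]
for some $c>0$, since $N\ge W$. By duality, with $t,t'$ running over the chosen points,
\[
\sum_t|\widehat\beta(t)|^2\le\sum_n|\beta_n|^2\cdot\max_t\sum_{t'}\Big|\sum_{N<n\le2N}n^{i(t-t')}\Big|\ll N^2L^{O(1)}.
\]
Since $|P(t)|\le B$ and $\alpha$ is oscillating, (\ref{dirpoly}) follows.
\end{proof}

\subsection{Localising the slope}\label{secslope}

Let $\cD$ be the set of integers $\prod_{\ell\le z}\ell^{e_\ell}$ with $0\le e_\ell<z^2$. Let $\cG$ be the corresponding set with $0\le e_\ell<z^2+z$, and put $G_0=\prod_{\ell\le z}\ell^{z^2+2z}$. For large $x$ we have
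\[
\cD\cA\subseteq\cG,\qquad|\cG|\le 3|\cD|,\qquad |\cG|\le G_0=B^{o(1)},
\]
and $Ga$ divides $G_0$ whenever $G\in\cG$ and $a\in\cA$.

Let $\sigma>0$. A \emph{left vertex} is a tuple $(m,s,G,p)$ in which $m\in(M,2M]$ and $s\in(N,2N]$ are coprime and rough, $G\in\cG$, $p\in\cP_1$, and
\[
\sigma\le s/(Gpm)\le\sigma e^{1/x}.
\]
A \emph{right vertex} is a tuple $(r,n,G',q)$ of the same kind, with $q\in\cP_2$ and
\[
\sigma e^{-20/x}\le n/(G'qr)\le\sigma e^{20/x}.
\]
To these we attach the primitive vectors $P=(Gpm,s)$ and $P'=(G'qr,n)$. Let $T_\sigma$ be the matrix, with rows and columns indexed by left and right vertices, whose entries are
\begin{equation}\label{entry}
\sum_{\substack{(a,b)\in\cR,\ D\in\cD\\ G=Da,\ G'=Db}}\one_{mn\equiv1\,(b)}\int_{\fm}e\Big(\theta\,\frac{\det(P,P')-Gp+G'q}{D}\Big)\,d\theta .
\end{equation}
This sum has at most $A^{1/4}$ terms, because $a/b=G/G'$ and $\gcd(a,b)\le A^{1/4}$. The fraction in the exponential equals $\Delta$.

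Let $f_\sigma$ and $f'_\sigma$ be the vectors with entries $\alpha_m\overline{\beta_s}$ and $\overline{\alpha_r}\beta_n$. Two given tuples are both vertices for a set of $\sigma$ of measure $x^{-1}\varphi(x\log(Gpmn/G'qrs))$. Here and below the measure is $d\sigma/\sigma$. In view of (\ref{coprime}), we obtain the identity
\begin{equation}\label{local}
\Sigma(\fm)=\frac{x}{|\cD|}\int_0^\infty f_\sigma^{\mathsf T}\,T_\sigma f'_\sigma\,\frac{d\sigma}{\sigma}.
\end{equation}
In the same way,
\begin{equation}\label{l2}
\frac{x}{|\cD|}\int_0^\infty\big(\|f_\sigma\|_2^2+\|f'_\sigma\|_2^2\big)\frac{d\sigma}{\sigma}\ll xBL^{O(1)}.
\end{equation}

Put $H=N/(\sigma M)$. Every vertex has $G\asymp H/B$. We may therefore restrict to $B\ll H\ll BG_0$, so that $H=B^{1+o(1)}$ and $B^{-2}\le\sigma\le x$. Given $G$ and $p$, the reduced fraction $s/m$ lies in an interval of length $O(M^{-2})$, which leaves $O(1)$ choices for it. The same holds on the right. Thus there are at most $B^{1+o(1)}$ vertices, and
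\begin{equation}\label{trivial}
|f_\sigma^{\mathsf T}\,T_\sigma f'_\sigma|\le B^{2+o(1)}.
\end{equation}

Define a norm on $\RR^2$ by
\[
\|(y_1,y_2)\|_\sigma=\max\big(|y_1|/(HM),\ M|y_2-\sigma y_1|\big).
\]
Its unit ball has area $4H$, and $|\det(y,y')|\le2H\|y\|_\sigma\|y'\|_\sigma$. The vectors attached to vertices have norm $O(1)$. We call $\sigma$ \emph{balanced} if $\|y\|_\sigma>B^{-3/4}$ for all non-zero $y\in\ZZ^2$.

\begin{lem}\label{unbalanced}
The unbalanced $\sigma$ contribute at most $xB^{3/4+o(1)}$ to (\ref{local}).
\end{lem}

\begin{proof}
Let $y\in\ZZ^2$ be non-zero with $\|y\|_\sigma\le B^{-3/4}$. Then $y_1\ne0$, and we take $y_1>0$. As $\sigma y_1\ge B^{-2}>2/M$, the integer $y_2$ is positive and $y_2\asymp\sigma y_1$. For $\sigma$ in a dyadic interval there are $O(HMB^{-3/4})$ choices of $y_1$, and then $O(\sigma y_1)$ choices of $y_2$. Each choice confines $\sigma$ to a set of measure $O(B^{-3/4}/(M\sigma y_1))$. So the unbalanced $\sigma$ have measure at most $B^{-1/2+o(1)}$.

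It remains to bound the integrand by $B^{5/4+o(1)}$. Call a pair of vertices an \emph{edge} if $\det(P,P')=Gp-G'q$. Writing $\int_\fm=\int_0^1-\int_\fM$, we see that all other pairs have entries of size at most $B^{-1+o(1)}$. Together they contribute at most $B^{1+o(1)}$, so it is enough to count edges.

On an edge we have $mn\equiv1\bmod q$. Hence $j=\det(y,P')=y_1n-y_2G'qr$ satisfies
\[
|j|\le B^{1/4+o(1)},\qquad q\mid jm-y_1 .
\]
If $jm\ne y_1$, then the left vertex and $j$ leave $O(L)$ choices for $q$, and so $B^{o(1)}$ choices for the right vertex. If $jm=y_1$, then $j$ determines $m$. Once $G$ is also given, the reduced fraction $s/p$ lies in an interval of length $O(1/(BM))$, which determines it. This case therefore involves at most $B^{1/4+o(1)}$ left vertices. Each case gives at most $B^{5/4+o(1)}$ edges.
\end{proof}

\subsection{The model matrix}

Let $\sigma$ be balanced. Choose $g\in\mathrm{SL}_2(\ZZ)$ whose columns attain the successive minima $\lambda_1\le\lambda_2$ of $\|\cdot\|_\sigma$. By Minkowski's second theorem $\lambda_1\lambda_2\asymp1/H$, and in particular $\lambda_2\le1$. The vector attached to any vertex is $gv$ for some $v$ in the box $|v_1|\le Z_1$, $|v_2|\le Z_2$, where the $Z_i\asymp1/\lambda_i$ are suitable powers of two. Thus
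\[
Z_1Z_2\asymp H,\qquad B^{1/4}\ll Z_1,Z_2\ll B^{3/4},
\]
and every vertex has $G\ge c_0Z_1Z_2/B$ for an absolute constant $c_0>0$. We call $(Z_1,Z_2,g\bmod G_0)$ the \emph{type} of $\sigma$. There are at most $B^{o(1)}$ types.

Fix a type and a matrix $g_*\in\mathrm{SL}_2(\ZZ)$ in its residue class. We define a matrix $T$ depending only on these data. Its rows are indexed by the triples $(v,G,p)$ in which $v$ is a primitive vector in the box, $p\in\cP_1$, and $G\in\cG$ is at least $c_0Z_1Z_2/B$ and divides the first coordinate of $g_*v$. Its columns are indexed by the analogous triples $(v',G',q)$ with $q\in\cP_2$. Write $g_*v=(Gk,s)$ and $g_*v'=(G'k',n)$. The entries of $T$ are
\begin{equation}\label{model}
\sum_{\substack{(a,b)\in\cR,\ D\in\cD\\ G=Da,\ G'=Db}}\one_{kn\equiv p\,(b)}\int_{\fm}e\Big(\theta\,\frac{\det(v,v')-Gp+G'q}{D}\Big)\,d\theta .
\end{equation}
There are at most $B^{2+o(1)}$ rows and columns.

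For $u\in\ZZ^2$ and $p\in\cP_1$, let $\xi_p$ be the coordinate projection onto the rows $(v,G,p)$ with $u\cdot v\equiv0\bmod p$. If $u\equiv0\bmod p$, we set $\xi_p=0$ instead. Define $\xi_q$ on the columns in the same way, and put
\[
\xi=\sum_{p\in\cP_1}\xi_p,\qquad\xi'=\sum_{q\in\cP_2}\xi_q,\qquad T(u)=\xi T\xi'.
\]

Suppose that $\sigma$ has the given type and that $u$ is the first row of $g$. Send a left vertex to $(g^{-1}P,G,p)$, and a right vertex to $(g^{-1}P',G',q)$. These maps are injective. The vector $u$ is primitive, and $u\cdot g^{-1}P=Gpm$ is divisible by $p$. Since $g\equiv g_*\bmod G_0$, the congruences in (\ref{entry}) and (\ref{model}) agree. So $T_\sigma$ is a submatrix of $T(u)$, and
\begin{equation}\label{submatrix}
\|T_\sigma\|\le\|T(u)\|.
\end{equation}

\begin{lem}\label{norms}
There is $\Theta\asymp LA^{5/8}$ such that, for all $p\in\cP_1$, $q\in\cP_2$ and $u\in\ZZ^2$,
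\[
\|T\|\le B\Theta,\qquad\|\xi_pT\|,\ \|T\xi_q\|\le B^{1/2}\Theta,\qquad\|\xi_pT\xi_q\|\le\Theta .
\]
\end{lem}

\begin{proof}
Split $T$ into $O(A^3)$ pieces according to $a$, $b$ and $n\bmod b$. In each piece the congruence in (\ref{model}) is a condition on the row alone, and different values of $D$ use disjoint sets of rows and of columns. The block belonging to $D$ is a submatrix of
\[
\Big(\int_\fm e\big(\theta\det(v,v')/D\big)\,e(-\theta ap)\,e(\theta bq)\,d\theta\Big)_{(v,p),(v',q)} .
\]
Here $v$ and $v'$ lie in the box and in the lattice $\{v:D\mid(g_*v)_1\}$, which has index $D$. By Parseval's identity in $p$ and in $q$, the norm of this matrix is at most the supremum over $\theta\in\fm$ of the norm of $(e(\theta\det(v,v')/D))_{v,v'}$.

Take a reduced basis of the lattice with respect to the box. Since $Z_1Z_2/D\ll Y$, the new coordinates lie in ranges $|x_i|\le X_i$ with $X_1X_2\ll Y$ and $X_i\ll B^{3/4}$, and $\det(v,v')/D=\pm(x_1x_2'-x_2x_1')$. The last matrix is therefore a submatrix of the tensor product of
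\[
\mathcal E=(e(\pm\theta x_1x_2'))_{|x_1|\le X_1,\ |x_2'|\le X_2}
\]
with its adjoint. By Dirichlet's theorem, every $\theta\in\fm$ is within $d^{-2}$ of a reduced fraction with denominator $d$, where $Q<d\le Y/Q$. Writing $\|\cdot\|_{\RR/\ZZ}$ for the distance to the nearest integer, we find
\[
\|\mathcal E\|^2\ll\sum_{|i|\le2X_1}\min\big(X_2+1,\|i\theta\|_{\RR/\ZZ}^{-1}\big)\ll L\Big(\frac{X_1X_2}{d}+X_1+X_2+d\Big)\ll\frac{LY}{Q}.
\]
Hence $\|T\|\ll A^3LY/Q=LB$.

For the other bounds write $T=T^0-T^1$, where $T^0$ and $T^1$ are defined with $\RR/\ZZ$ and $\fM$ in place of $\fm$. The entries of $T^1$ have size at most $B^{-1+o(1)}$. A sublattice of index $p$ contains $O(1+Z_1Z_2/p)$ primitive vectors of the box, so $\xi_p$ and $\xi_q$ have rank at most $B^{o(1)}$. The Hilbert--Schmidt norm now gives
\[
\|\xi_pT^1\|,\ \|T^1\xi_q\|\le B^{o(1)},\qquad\|\xi_pT^1\xi_q\|\le B^{-1+o(1)}.
\]

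The entries of $T^0$ lie in $[0,A^{1/4}]$, and vanish unless
\begin{equation}\label{edge}
\det(v,v')=Gp-G'q .
\end{equation}
Fix a row and a prime $q$. Then (\ref{edge}) gives $\det(v,v')\equiv Gp\not\equiv0\bmod q$. On a line through the origin modulo $q$, this congruence has at most one solution $v'$. As $Z_i<q/2$, it determines $v'$ itself, and then (\ref{edge}) determines $G'$. So each row of $T^0\xi_q$ has at most one non-zero entry. The same argument applies to each column of $\xi_pT^0$. It follows that $\|\xi_pT^0\xi_q\|\le A^{1/4}$.

We claim that all row and column sums of $T^0$ are $O(AB)$. Fix a row and a pair $(a,b)$. These determine $D$ and $G'$, and by (\ref{edge}) the vector $v'$ determines $q$. The congruence $kn\equiv p\bmod b$ has at most one solution $n$ modulo $b$. Hence $v'$ lies in one coset of a lattice of index $G'b\le G_0\le\min Z_i$, and there are
\[
\ll Z_1Z_2/(G'b)\ll B/A
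\]
choices for it. Summing over $(a,b)$ proves the claim for rows. Equation (\ref{edge}) can be written as $a(kn-p)=b(k's-q)$, so the congruence is equivalent to $k's\equiv q\bmod a$. The claim for columns follows by symmetry.

By Schur's test, $\|\xi_pT^0\|^2$ and $\|T^0\xi_q\|^2$ are $O(A^{1/4}\cdot AB)$. This completes the proof.
\end{proof}

\subsection{Random restriction}

We use the following case of the matrix Chernoff inequality \cite[Thm.~1.1]{Tropp}. Let $X_i$ be independent positive semidefinite $d\times d$ matrices with $\|X_i\|\le\rho$ and $\|\sum_i\mathbb EX_i\|\le\rho$. Then
\begin{equation}\label{chernoff}
\mathbb P\Big(\Big\|\sum_iX_i\Big\|>L\rho\Big)\le d\,(e/L)^L .
\end{equation}

\begin{lem}\label{random}
Let $U\ge W$. Then $\|T(u)\|\le2L\Theta$ for all but $O(U^2B^{-10})$ of the vectors $u\in\ZZ^2\cap[-U,U]^2$.
\end{lem}

\begin{proof}
First let the residues of $u$ modulo the primes of $\cP$ be independent and uniform. The projections $\xi_p$ and $\xi_q$ are then independent. Because the vectors $v$ and $v'$ are primitive, the diagonal entries of $\mathbb E\xi$ and $\mathbb E\xi'$ are at most $1/B$.

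By Lemma \ref{norms}, we may apply (\ref{chernoff}) to $\sum_qT\xi_qT^*$ with $\rho=B\Theta^2$. For each $p$, after conditioning on $\xi_p$, we may also apply it to $\sum_q\xi_pT\xi_qT^*\xi_p$ with $\rho=\Theta^2$. Outside the resulting exceptional events,
\begin{equation}\label{firststage}
\|T\xi'\|^2\le LB\Theta^2,\qquad\|\xi_pT\xi'\|^2\le L\Theta^2\quad\text{for all }p .
\end{equation}
Now condition on a value of $\xi'$ that satisfies the first inequality. Let $X_p=\xi'T^*\xi_pT\xi'$ if this matrix has norm at most $L\Theta^2$, and let $X_p=0$ otherwise. The $X_p$ are independent, and
\[
\Big\|\sum_p\mathbb EX_p\Big\|\le\|T\xi'\|^2/B\le L\Theta^2 .
\]
When (\ref{firststage}) holds we have $\sum_pX_p=T(u)^*T(u)$. A last application of (\ref{chernoff}) gives
\[
\mathbb P(\|T(u)\|>L\Theta)\le(|\cP|+2)B^3(e/L)^L\le e^{-L}.
\]

Put $j=\lceil L^{0.2}\rceil$ and $\mathcal T(u)=\tr\big((T(u)T(u)^*)^j\big)$. Since $\|T(u)\|\le B\Theta$ always, we have
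\[
\mathbb E\,\mathcal T\le B^3\big((L\Theta)^{2j}+e^{-L}(B\Theta)^{2j}\big)\le2B^3(L\Theta)^{2j}.
\]
The trace is a sum of at most $B^{6j}$ terms. Each has size at most $A^j$, and depends only on $u$ modulo a product of at most $2j$ primes of $\cP$. By the Chinese remainder theorem, the mean of $\mathcal T$ over $\ZZ^2\cap[-U,U]^2$ therefore differs from $\mathbb E\,\mathcal T$ by at most $\exp(O(L^{0.3}))/U=o(1)$. As $\mathcal T(u)\ge\|T(u)\|^{2j}$, the proportion of $u$ with $\|T(u)\|>2L\Theta$ is at most $3B^34^{-j}\ll B^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let $\sigma$ be balanced, and let $u$ and $u'$ be the rows of $g$. The columns of $g$ have norm at most $1$, so $|u_i|\le B^2M$ and $|u_i'-\sigma u_i|\le1/M$. From
\[
1=u_1(u_2'-\sigma u_2)-u_2(u_1'-\sigma u_1)
\]
we see that $|u_i|\ge M/2$ for some $i$. For this $i$ we have $|\sigma-u_i'/u_i|\le2/M^2$. Now $u$ determines $u'$ up to an integer multiple of $u$, and so determines $u_i'/u_i$ modulo $1$. Since $B^{-2}\le\sigma\le x$, the $\sigma$ that give rise to any one $u$ have measure $O(B^2/M^2)$.

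Apply Lemma \ref{random} with $U=B^2M$ to each type. By (\ref{submatrix}), we have $\|T_\sigma\|\ll L^2A^{5/8}$ for all balanced $\sigma$ outside a set of measure $B^{-4+o(1)}$. On that set we use (\ref{trivial}), and on the other balanced $\sigma$ we use (\ref{l2}). Together with Lemma \ref{unbalanced}, the identity (\ref{local}) yields
\[
\Sigma(\fm)\ll xBA^{5/8}L^{O(1)}=xYA^{-3/8}L^{O(1)}.
\]
The theorem follows from this and Lemma \ref{major}.
\end{proof}

\section{Counting primes with smooth predecessors}\label{secprimes}

\subsection{The weight}

Fix integers $k\ge2$ and $f\ge1$, and a non-zero smooth function $\psi\ge0$ supported on $[1,2]$. In this section the exponent in $L^{O(1)}$ may depend on $k$. Let $\cA$ consist of all the $z$-smooth integers in $(A,2A]$ that are coprime to $f$. As $\log A/\log z\to100\kappa$, Dickman's theorem and M\"obius inversion give $|\cA|\gg A$.

Put $Z=(x/Y)^{1/k}$. Let $w(n)$ be the number of representations
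\[
n-1=a\,p\,t_1t_2\cdots t_k
\]
in which $a\in\cA$, $p\in\cP$, the integer $t_1$ is positive, and $t_2,\dots,t_k$ are integers in $(Z,2Z]$ coprime to $f$. Then $w(n)\le\tau(n-1)^{k+1}$. If $n\le2x$ then $t_1\le2Z$, so $n-1$ is $x^{1/k}$-smooth whenever $w(n)\ne0$. For an arithmetic function $F$, write
\[
\langle F\rangle=\sum_nF(n)\psi(n/x)w(n).
\]

By a \emph{dihedral representation} we mean an irreducible Artin representation $\rho$ of $\QQ$ that is induced from a character of a quadratic field. We denote the Dirichlet coefficients of its $L$-function by $\lambda_\rho$, and those of minus the logarithmic derivative by $\Lambda_\rho$. Thus $|\lambda_\rho|\le\tau$ and $|\Lambda_\rho|\le2\Lambda$.

\begin{lem}\label{osc}
Fix $C,\eta>0$ and a dihedral representation $\rho$. For $\chi$ of modulus at most $L^C$ and $|t|\le x^3$, we have
\begin{align*}
\sum_{m\le y}R(m)\mu(m)\chi(m)m^{it}&\ll y(\log y)^{-C}\qquad(y\ge x^\eta),\\
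\sum_{m\le y}R(m)\Lambda_\rho(m)\chi(m)m^{it}&\ll y(\log y)^{-C}\qquad(y\ge W).
\end{align*}
\end{lem}

\begin{proof}
The $L$-function of $\rho\otimes\chi$ is that of a non-trivial Hecke character of a fixed quadratic field. We use the Vinogradov--Korobov region, proved for Hecke characters by Coleman \cite{Coleman}. For a conductor of norm $d$, and at heights up to $T\ge 10$, it has width
\[
\gg1/\max\big(\log d,\ (\log T)^{2/3}(\log\log T)^{1/3}\big)
\]
and contains at most one zero. Such a zero is real, and its distance from $1$ is $\gg_\varepsilon d^{-\varepsilon}$ by Siegel's theorem \cite{Mitsui}. The usual contour integration gives both bounds without the factor $R$, for all $y\ge W$.

In the second sum, inserting $R$ removes only $O(y^{1/2}+W)$ terms. To treat $y$ close to $W$ as well, subtract the sum up to $W$, which obeys the same bound. The terms removed from $(W,y]$ are proper prime powers, and there are $O(y^{1/2})$ of them.

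For the first sum, note that $R\mu$ is the convolution of $\mu$ with the indicator function of the $W$-smooth numbers $d$. For $d\le y^{1/2}$ we use the bound without $R$, together with $\sum1/d\ll L$. For the other $d$, Rankin's trick gives $\sum_{d>y^{1/2}}1/d\ll L^{O(1)}\exp(-\log y/(2\log W))$, which is small enough.
\end{proof}

From now on let $\eta=1/(10k)$.

\begin{lem}\label{typeii}
Suppose that $\kappa$ is large enough in terms of $k$. Let $\alpha$ be either $R\Lambda_\rho$, or the restriction of $R\mu\chi$ to $m>x^\eta$ for a character $\chi$ modulo $f$. Let $\beta$ be supported on rough integers greater than $1$, with $\beta_n\ll L\tau(n)$ for $n\le2x$. Then $\langle\alpha*\beta\rangle\ll x/L$.
\end{lem}

\begin{proof}
Both variables exceed $W$. Split them into dyadic ranges $(M,2M]$ and $(N,2N]$ with $M,N\ge W$. Only $O(L)$ pairs of ranges contribute, and they satisfy $x/4\le MN\le2x$. Separate the variables in $\psi(mn/x)$ by Mellin inversion; the frequencies $|t|>x$ are negligible. After division by $O(L)$ the resulting sequences satisfy the hypotheses of Theorem \ref{bilinear}, the first being oscillating by Lemma \ref{osc}.

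We have $w(n)=\sum_{n-1=aph}w_0(h)$ with $0\le w_0\le\tau^k$. Cauchy--Schwarz in $h\ll x/Y$ and (\ref{variance}) therefore give $\langle\alpha*\beta\rangle\ll xA^{-1/8}L^{O(1)}$. The exponent of $L$ does not depend on $\kappa$, and $A=L^\kappa$.
\end{proof}

We fix $\kappa$ as in Lemma \ref{typeii}. Proper prime powers contribute at most $x^{1/2+o(1)}$ to the sums below, and we ignore them.

\subsection{Arithmetic progressions}

\begin{prop}\label{progressions}
If $\gcd(c,f)=1$, then $\langle\Lambda\one_{c\bmod f}\rangle\gg xL^{-0.1}$.
\end{prop}

\begin{proof}
We use the identity $R(n)\Lambda(n)=R(n)\sum_{m\mid n}\mu(m)\log(n/m)$. The term $m=n$ vanishes. After detecting the congruence by characters, Lemma \ref{typeii} shows that the terms with $m>x^\eta$ contribute $O(x/L)$.

For the other terms, fix $a,p,t_2,\dots,t_k$ and call their product $v$. Thus $n=vt_1+1$, with $v\asymp x/Z$ and $\gcd(v,f)=1$. Put
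\[
V=\prod_{\ell\le W}(1-1/\ell),\qquad V_v=\prod_{\ell\le W,\ \ell\nmid fv}(1-1/\ell)\ge V.
\]
Let $m\le x^\eta$ be rough and coprime to $v$. The conditions $m\mid n$ and $n\equiv c\bmod f$ place $t_1$ in one class modulo $fm$. They also exclude all prime factors of $fv$ from $n$. The fundamental lemma of the sieve \cite[Lem.~6.3]{IK}, at level $Z^{1/2}$, and partial summation give
\[
\sum_{t_1}R(n)\psi(n/x)\log(n/m)=\frac{V_v}{fm}\cdot\frac xv\int\psi(y)\log(xy/m)\,dy+O\Big(\frac{Z}{mL^{10}}\Big).
\]
If $m$ is not coprime to $v$, the sum is empty. The reciprocals of such rough $m$ sum to $O(L^2/W)$, so we may include them in the main term at negligible cost.

The series $\sum R(m)\mu(m)m^{-s}=\zeta(s)^{-1}\prod_{\ell\le W}(1-\ell^{-s})^{-1}$ vanishes at $s=1$ and has derivative $1/V$ there. Bounding the tails by Lemma \ref{osc}, we obtain
\[
\sum_{m\le x^\eta}\frac{R(m)\mu(m)}{m}\log(xy/m)=\frac1V+O(L^{-1})\qquad(1\le y\le2).
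\]
Each tuple therefore contributes $\gg x/v$. The sum of $1/v$ over all tuples is $\gg1/\log B=L^{-0.1}$.
\end{proof}

\subsection{Dihedral characters}

Let $\rho$ be a dihedral representation. By the work of Hecke and Maass, the $\lambda_\rho(n)$ are the Hecke eigenvalues of a cuspidal newform. If $\omega$ is its nebentypus, then
\begin{equation}\label{hecke}
\lambda_\rho(dn)=\sum_{j\mid\gcd(d,n)}\mu(j)\omega(j)\lambda_\rho(d/j)\lambda_\rho(n/j).
\end{equation}
We need the following consequence of a theorem of Harcos \cite[Thm.~1]{Harcos}. Let $\Phi$ be smooth and supported on $[X,4X]^2$, with $\Phi^{(i,j)}\ll_{i,j}X^{-i-j}$. Then
\begin{equation}\label{shifted}
\sum_{am-bm'=h}\lambda_\rho(m)\overline{\lambda_\rho(m')}\,\Phi(am,bm')\ll_{\rho,\varepsilon}X^{9/10+\varepsilon}
\end{equation}
uniformly in positive integers $a,b\le X$ and integers $h\ne0$. Harcos assumes that $a$ and $b$ are coprime, and the general case follows on dividing by their greatest common divisor.

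\begin{prop}\label{dihedral}
We have $\langle\Lambda_\rho\rangle\ll x/L$.
\end{prop}

\begin{proof}
Restricting $\lambda_\rho\log=\Lambda_\rho*\lambda_\rho$ to rough integers gives
\[
R\Lambda_\rho=R\lambda_\rho\log-(R\Lambda_\rho)*(R\lambda_\rho\one_{n>1}).
\]
Lemma \ref{typeii} applies to the convolution, so it remains to bound $\langle R\lambda_\rho\log\rangle$.

The fundamental lemma provides a majorant $\nu(n)=\sum_{d\mid n}\nu_d$ of $R$, with $|\nu_d|\le1$ and $d\le\exp(L^{0.995})$, such that $\sum_{n\le2x}(\nu(n)-R(n))\ll_CxL^{-C}$ for every $C$. By Cauchy--Schwarz and the bounds for moments of $\tau$, we may replace $R$ by $\nu$.

Put $F(n)=\nu(n)\lambda_\rho(n)\psi(n/x)\log n$, and write $w(n)=\sum_{n-1=ph}w_1(h)$ with $0\le w_1\le\tau^k$. By Cauchy--Schwarz in $h$,
\[
\Big|\sum_nF(n)w(n)\Big|^2\ll\frac{xL^{O(1)}}{B}\sum_{p,q\in\cP}\sum_hF(ph+1)\overline{F(qh+1)} .
\]
The terms with $p=q$ contribute $O(x^2L^{O(1)}/B)$. For $p\ne q$, the inner sum is the sum of $F(n)\overline{F(n')}$ over the solutions of $qn-pn'=q-p$. Expand both factors $\nu$ and apply (\ref{hecke}). The inner sum becomes a linear combination, with coefficients of total size $x^{o(1)}$, of sums
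\[
\sum_{qdjm-pd'j'm'=q-p}\lambda_\rho(m)\overline{\lambda_\rho(m')}\,\Psi(djm/x)\,\Psi(d'j'm'/x),
\]
where $\Psi(y)=\psi(y)\log(xy)/L$. Each of these is at most $x^{9/10+o(1)}$ in modulus, by (\ref{shifted}) with $X=Bx$. As $B=x^{o(1)}$, the terms with $p\ne q$ contribute at most $x^{19/10+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Every irreducible representation of $\Gamma=\Gal(E/\QQ)$ is one-dimensional or dihedral. Hence
\[
\one_\cC=\phi+\sum_{\rho\text{ dihedral}}c_\rho\tr\rho,
\]
where $\phi(g)$ is the proportion of the coset $g[\Gamma,\Gamma]$ that lies in $\cC$. By the Kronecker--Weber theorem there is an $f$ such that $\phi(\Frob_\ell)$ depends only on $\ell$ modulo $f$. This function is non-negative, and it is positive on some reduced class. Take $k\ge\max(2,1/\delta)$. Propositions \ref{progressions} and \ref{dihedral} give
\[
\sum_{\Frob_\ell\in\cC}\psi(\ell/x)\,w(\ell)\log\ell\gg xL^{-0.1}.
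\]
Since $\sum_{n\le2x}w(n)^2\ll xL^{O(1)}$, Cauchy--Schwarz shows that at least $xL^{-O(1)}$ primes contribute. For each of them, $\ell-1$ is $x^\delta$-smooth.
\end{proof}

\section{Counting characters}\label{secchars}

Let $\mathcal U(\fq)$ be the image of $\mathcal O_K^\times$ in $(\mathcal O_K/\fq)^\times$. By class field theory, $h(\fq)$ is the number of characters whose conductor divides $\fq$, and
\begin{equation}\label{rayclass}
h(\fq)\asymp_K|(\mathcal O_K/\fq)^\times|\big/|\mathcal U(\fq)|.
\end{equation}
In particular $N_K(X)\le S_K(X)\ll X^2$.

\subsection{The lower bound}

\begin{lem}\label{fields}
Let $K$ be as in Theorem \ref{main}. There are $E$ and $\cC$ as in Theorem \ref{smooth} such that all but finitely many primes $p$ with $\Frob_p\in\cC$ have a factor of degree one in $K$.
\end{lem}

\begin{proof}
In case (1), the normal closure $E$ of the given abelian extension is again abelian over the same base field, and we take $\cC=\{1\}$. This also covers case (2), unless $K$ is quartic with group $A_4$ or $S_4$. For those fields let $E$ be the splitting field of the cubic resolvent, and let $\cC$ be a class of elements of order three. Every lift of such an element is a $3$-cycle, and so has a fixed point.

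In case (3) the Galois group acts as a group of maps $t\mapsto at+b$ over a prime field. If $a=1$ for all of them, then $K$ is abelian. Otherwise let $E$ be the cyclic field cut out by $a$, and let $\cC$ be any non-trivial class. A map with $a\ne1$ has a fixed point.

In case (4), let $K$ be defined by $t^n-a$ with $n$ odd. Take $E=\QQ(\zeta_n)$ and the class $p\equiv2\bmod n$. Then $\gcd(n,p-1)=1$, so $t^n-a$ has a root modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a small $\delta>0$, and put $x=(\log X)^{1/(2\delta)}$. By Theorem \ref{smooth} and Lemma \ref{fields}, for large $X$ there are at least $x^{1-\delta}$ prime ideals $\mathfrak p$ with $x\le\Nm\mathfrak p\le2x$ for which $\Nm\mathfrak p-1$ is $x^\delta$-smooth. The least common multiple $n$ of these numbers $\Nm\mathfrak p-1$ satisfies
\[
\log n\le x^\delta\log2x=o(\log X).
\]

Let $j=\lfloor\log X/\log2x\rfloor$, so that $j\le x^{2\delta}$. The number of products $\fq$ of $j$ distinct such primes is at least
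\[
(x^{1-\delta}/j)^j\ge X^{1-3\delta-o(1)}.
\]
Each product has $\Nm\fq\le X$ and $|(\mathcal O_K/\fq)^\times|\ge(x/2)^j=X^{1-o(1)}$. The group $\mathcal U(\fq)$ is killed by $n$ and has a bounded number of generators, so its order is $X^{o(1)}$. By (\ref{rayclass}) we get $S_K(X)\ge X^{2-3\delta-o(1)}$. As $\delta$ is arbitrary, $S_K(X)=X^{2-o(1)}$.

A character of conductor $\mathfrak f$ is counted $O(X/\Nm\mathfrak f)$ times in $S_K(X)$, and there are $O(\Nm\mathfrak f)$ characters with this conductor. Splitting at $\Nm\mathfrak f=X^{1-\varepsilon}$, we find
\[
S_K(X)\ll X^{2-\varepsilon}+X^\varepsilon N_K(X)
\]
for every $\varepsilon>0$. Hence $N_K(X)=X^{2-o(1)}$.
\end{proof}

\subsection{The upper bound}

The following argument is a variant of that of Zelinsky \cite{Zelinsky}.

\begin{lem}\label{upper}
If $K$ has infinitely many units, then $S_K(X)\ll_CX^2(\log X)^{-C}$ for every $C\ge1$.
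\end{lem}

\begin{proof}
Let $\epsilon$ be a unit of infinite order, and let $t$ be its order modulo $\fq$. By (\ref{rayclass}), the moduli with $t>(\log X)^C$ contribute $O(X^2(\log X)^{-C})$.

Now fix $t\le(\log X)^C$ and put $s=1-1/(2C)$. The norm of $\epsilon^t-1$ is non-zero and has size $e^{O(t)}$, so this element has $O(t)$ prime factors. The number of its divisors of norm at most $X$ is therefore at most
\[
X^s\prod_{\mathfrak p\mid\epsilon^t-1}(1-\Nm\mathfrak p^{-s})^{-1}\le X^s\exp\big(O(t^{1-s})\big)=X^{s+o(1)}.
\]
These moduli contribute at most $X^{1+s+o(1)}$ in all.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noasymp}]
By Theorem \ref{main}, an asymptotic formula of the stated shape must have $a=2$. Lemma \ref{upper} then excludes every value of $b$.
\end{proof}

\end{document}
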